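\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\def\Cr{{\mbox{\sc cr}}}
\def\rcro{{\mbox{\sc rcr}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Affine planes and the second term in $k$-planar crossing number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10; secondary 05B25, 05D40}
\keywords{$k$-planar crossing number, affine plane, crossing lemma}

\begin{document}

\begin{abstract}
Let $\alpha_k$ be the least constant such that the $k$-planar crossing number of every graph is at most $\alpha_k$ times its crossing number. It is known that $\alpha_k\ge 1/k^2$, that this is asymptotically sharp, and that $1/k^2$ is the exact constant for bipartite graphs. We show that $\alpha_k>1/k^2$ for every $k\ge2$. More precisely, $\alpha_k-k^{-2}$ lies between $ck^{-3}$ and $Ck^{-5/2}$ for absolute constants $c,C>0$. If $k-1$ is a prime power, then $\alpha_k\le\frac1{k(k-1)}$, so $k^{-3}$ is the true order of the second term. We also show that a bound $\alpha_k\le(1+\varepsilon)/k^2$ forces the existence of an approximate affine plane with $k$ parallel classes and error $O(\varepsilon)$. The upper bounds hold for rectilinear drawings as well.
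\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Asplund et al.~\cite{blocks} on how many crossings can be saved by spreading a graph over several planes.

Graphs are simple unless they are called multigraphs, and multigraphs have no loops. In a \emph{drawing}, the vertices are distinct points of the plane and the edges are arcs that avoid the other vertices. The arcs cross properly, finitely often, and only two at a point. The \emph{crossing number} $\Cr(G)$ is the fewest crossings that a drawing of $G$ can have. The \emph{$k$-planar crossing number} $\Cr_k(G)$ is the least value of $\Cr(G_1)+\dots+\Cr(G_k)$ over all partitions of the edges of $G$ into subgraphs $G_1,\dots,G_k$. It is due to Owens~\cite{owens} for $k=2$ and to Shahrokhi et al.~\cite{kplanar} in general. Put
$$\alpha_k=\sup\left\{\frac{\Cr_k(G)}{\Cr(G)}:\ G\text{ is a nonplanar graph}\right\}.$$

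Czabarka, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{bipII} proved $\alpha_2\le 3/8$. Pach, Sz\'ekely, T\'oth and T\'oth~\cite{pach} obtained
$$\frac1{k^2}\le\alpha_k\le\frac2{k^2}-\frac1{k^3}$$
for all $k$. Using resolvable designs, Asplund et al.~\cite{blocks} showed that $\alpha_k=(1+o(1))/k^2$, with no rate of convergence. They also showed that the supremum over bipartite graphs is exactly $1/k^2$. This raises the question whether $\alpha_k=1/k^2$. We answer it in the negative for every $k\ge 2$, and we bound the difference from both sides.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for every $k\ge2$,
$$\frac1{k^2}+\frac{c}{k^3}\le\alpha_k\le\frac1{k^2}+\frac{C}{k^{5/2}}.$$
\end{theorem}

The lower bound has the right second term for infinitely many $k$, by the following explicit estimates.

\begin{theorem}\label{th:planes}
Let $q$ be a prime power.
\begin{enumerate}[{\rm(i)}]
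\item If $k\ge q+1$, then $\alpha_k\le\frac1{q(q+1)}$.
\item If $k_1,\dots,k_{q+1}$ are positive integers with sum at most $k$, then
$$\alpha_k\le\frac{\alpha_{k_1}+\dots+\alpha_{k_{q+1}}}{q(q+1)^2}.$$
\end{enumerate}
\end{theorem}

Thus
$$\alpha_k=\frac1{k^2}+\Theta\left(\frac1{k^3}\right)\qquad\text{when $k-1$ is a prime power,}$$
and more generally when $k$ exceeds a prime power by a bounded positive amount. For arbitrary $k$, part (i) and the prime gap bound of \cite{BHP} would give the error term $O(k^{-2.475})$. The usual gap bound under the Riemann hypothesis would give $O(k^{-5/2}\log k)$. Part (ii) lets us do better than both, unconditionally. Theorem~\ref{th:planes} also improves the bounds of \cite{blocks} for $4\le k\le10$; see Table~\ref{tab}. We do not improve the upper bounds $3/8$ and $1/6$ for $k=2,3$.

\begin{table}[ht]
\centering
\def\arraystretch{1.6}
\begin{tabular}{|c|c|c|c|}
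\hline
$k$ & bound from \cite{blocks} & new bound & $q$\\ \hline\hline
4 & $235/2401\approx0.0979$ & $1/12\approx0.0833$ & 3\\ \hline
5 & $1/15\approx0.0667$ & $1/20=0.05$ & 4\\ \hline
6 & $17/432\approx0.0394$ & $1/30\approx0.0333$ & 5\\ \hline
7 & $1/28\approx0.0357$ & $43/1440\approx0.0299$ & 5\\ \hline
8 & $85/3375\approx0.0252$ & $1/56\approx0.0179$ & 7\\ \hline
9 & $13/729\approx0.0178$ & $1/72\approx0.0139$ & 8\\ \hline
10 & $325/21952\approx0.0148$ & $1/90\approx0.0111$ & 9\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds on $\alpha_k$. The row $k=7$ uses Theorem~\ref{th:planes}(ii) with $7=2+1+1+1+1+1$. The other rows use part (i).}\label{tab}
\end{table}

We do not determine the order of $\alpha_k-k^{-2}$ for every $k$. Our next result shows that a better upper bound, however it is proved, would yield better approximations to affine planes.

Let $\cP_1,\dots,\cP_k$ be partitions of a finite nonempty set $S$, and let $P_i(x)$ be the class of $x$ in $\cP_i$. Write
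\begin{equation}\label{eq:lu}
\lambda(x,z)=|\{i:\ z\in P_i(x)\}|,\qquad u_i(x)=\frac{k|P_i(x)|}{|S|}.
\end{equation}
The \emph{defect} of these partitions is
$$\EE\,|\lambda(x,z)-1|+\EE\,\frac{(u_i(x)-1)^2}{1+u_i(x)},$$
where $x,z\in S$ and $i\in\{1,\dots,k\}$ are uniform and independent. A small defect means that most pairs lie in exactly one class and that a typical class holds about $1/k$ of the points. The parallel classes of an affine plane of order $k-1$ have defect $1/k+O(k^{-2})$. Let $\delta_k$ be the infimum of the defect over all $S$ and all choices of $k$ partitions.

\begin{theorem}\label{th:stab}
There is an absolute constant $c'>0$ such that, for every $k\ge2$,
$$k^2\alpha_k-1\ge c'\delta_k\qquad\text{and}\qquad\delta_k\ge\frac1{20k}.$$
\end{theorem}

This contains the lower bound of Theorem~\ref{th:main}. It also shows that the estimate $\alpha_k=k^{-2}+o(k^{-5/2})$ would imply $\delta_k=o(k^{-1/2})$, and we know of no construction that achieves this for all $k$. Our constants $c$ and $c'$ are very small, and the graphs behind them are not explicit.

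Allowing only straight-line drawings gives the rectilinear parameters $\rcro(G)$, $\rcro_k(G)$ and $\overline\alpha_k$.

\begin{theorem}\label{th:rect}
Theorem~\ref{th:planes}, the upper bound of Theorem~\ref{th:main}, and the bounds in Table~\ref{tab} hold with $\overline\alpha$ in place of $\alpha$.
\end{theorem}

\section{Methodology}\label{sec:method}

For the upper bounds we use the procedure of \cite{bipII,pach,blocks}. The vertices receive random labels, the labels give each edge a type, and vertex-disjoint types are drawn far apart in a common plane. Our types are the lines of an affine plane. Coloring edges by parallel classes is a construction of Gy\'arf\'as~\cite{gyarfas}, and the proportion $\frac1{k(k-1)}$ appears in work on monochromatic components with many edges~\cite{CT,CLT}. The nesting in Theorem~\ref{th:planes}(ii) resembles the classical product constructions for orthogonal Latin squares.

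The bound $\alpha_k\ge1/k^2$ in \cite{pach} comes from graphs that nearly attain the midrange crossing constant of \cite{PST}. We use a different extremal problem, in which a multigraph earns a reward for its edges and pays for its crossings. The resulting inequality is applied in each plane and summed, as is done with linear crossing inequalities in \cite{SZ}. The reward is chosen so that an extremal multigraph contains many large cliques. We then show that some plane admits a local improvement unless the $k$ planes cut these cliques as an affine plane would.

We collect the tools here. In an optimal drawing of a multigraph, edges with a common endpoint do not cross. The crossing lemma~\cite{ACNS,leighton} says that a graph with $n$ vertices and $e\ge4n$ edges has crossing number at least $e^3/(64n^2)$. Maximizing over $e$, we find that every multigraph $F$ with $n$ vertices and $e$ adjacent pairs satisfies
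\begin{equation}\label{eq:CL}
\tau^2e-\Cr(F)\le4\tau^3n\qquad\text{for all }\tau\ge1.
\end{equation}

\subsection{From multigraphs to graphs}

Let $W$ assign weights in $[0,1]$ to the pairs of an $n$-element set. Charge each crossing the product of the two weights, and let $\Cr(W)$ be the least total charge of a drawing. We use two facts from Sol\'e-Pi~\cite[Section 2.1 and Theorem 3.3]{solepi}.
\begin{itemize}
\item The minimum is attained by a drawing in which adjacent edges do not cross.
\item For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property for large $n$. If $W$ and $W'$ differ by at most $\varepsilon'n^2$ in their total weight between any two vertex sets, then $|\Cr(W)-\Cr(W')|\le\varepsilon n^4$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Every multigraph $H$ satisfies $\Cr_k(H)\le\alpha_k\bigl(\Cr(H)+\sum_v\deg(v)^2\bigr)$.
\end{lemma}

\begin{proof}
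We may assume that $H$ has an edge. Let $M$ be its largest multiplicity and put $Q=\sum_v\deg(v)^2$. Keep $H$ and $k$ fixed, and replace each vertex $v$ by a set $V_v$ of $N$ vertices, where $N\to\infty$. Independently, each pair in $V_u\times V_v$ picks at most one of the edges of $H$ joining $u$ and $v$, each with probability $1/M$. Let $G(e)$ be the set of pairs that pick $e$, and let $G$ be the simple graph formed by all the sets $G(e)$.

Take an optimal drawing of $H$. Place $V_v$ in a small disc around $v$, route $G(e)$ in a thin strip along $e$, and use segments inside the discs. The expected number of crossings is at most $M^{-2}N^4(\Cr(H)+Q/2)$. By the inequalities of Markov and Chernoff, we can fix $G$ so that
\begin{equation}\label{eq:blow}
\Cr(G)\le M^{-2}N^4(\Cr(H)+Q),\qquad |G(e)\cap(A\times B)|=\frac{|A||B|}M+o(N^2)
\end{equation}
uniformly over all edges $e=uv$ and all $A\subseteq V_u$, $B\subseteq V_v$.

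Let $G_1,\dots,G_k$ attain $\Cr_k(G)$, and fix $\varepsilon>0$. Apply the weak regularity lemma of Frieze and Kannan~\cite{FK} simultaneously to the graphs $G_i\cap G(e)$. It splits each $V_v$ into parts, whose number is bounded independently of $N$. Replacing any of these graphs by its densities between the parts changes its number of edges between any two sets by an arbitrarily small prescribed multiple of $N^2$.

For $e=uv$ and parts $A\subseteq V_u$, $B\subseteq V_v$, let $w_i^e$ be constant on $A\times B$, equal to the proportion of $G(e)\cap(A\times B)$ that lies in $G_i$. If that set is empty, take the value $1/k$. Then $\sum_iw_i^e=1$. Put $W_i=\frac1M\sum_ew_i^e$, where $w_i^e$ is zero on all other pairs. By \eqref{eq:blow}, replacing the densities of $G_i\cap G(e)$ by $w_i^e/M$ adds an error of only $o(N^2)$. So Sol\'e-Pi's theorem gives, for a fine enough partition and large $N$,
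$$\sum_i\Cr(W_i)\le\Cr_k(G)+\varepsilon N^4\le\alpha_k\Cr(G)+\varepsilon N^4.$$

Fix optimal drawings of the $W_i$ in which adjacent edges do not cross. Choose $x_v\in V_v$ uniformly and independently. Then send each edge $e=uv$ of $H$, independently, to plane $i$ with probability $w_i^e(x_u,x_v)$, and draw it along the arc $x_ux_v$ of that plane. Parallel edges run side by side.

A crossing between arcs $f,f'$ of plane $i$ has four distinct endpoints, and all four are chosen with probability at most $N^{-4}$. Given that they are, it produces $M^2W_i(f)W_i(f')$ crossings in expectation. Hence
$$\Cr_k(H)\le M^2N^{-4}\sum_i\Cr(W_i)\le\alpha_k(\Cr(H)+Q)+\varepsilon M^2.$$
Let $\varepsilon\to0$.
\end{proof}

\subsection{Graphs that are nearly unions of cliques}

Three vertices of a graph form an \emph{open triple} if they span exactly two edges. A partition of the vertices \emph{misplaces} an edge whose ends are in different classes, and a non-edge whose ends are in the same class. The next lemma is the pivot argument of Ailon, Charikar and Newman~\cite{ACN}.

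\begin{lemma}\label{lem:pivot}
Suppose that a maximal family of open triples, no two sharing a pair of vertices, has $m$ members. Then some partition into connected classes misplaces at most $9m$ pairs.
\end{lemma}

\begin{proof}
Repeatedly choose a uniformly random remaining vertex, and remove it and its remaining neighbors as one class. For an open triple $T$, let $p_T$ be the probability that a vertex of $T$ is chosen while all three remain. This event misplaces the pair of $T$ opposite the chosen vertex, and every misplaced pair arises exactly once in this way. So the expected number of misplaced pairs is $\sum_Tp_T$, and each pair $\{x,z\}$ satisfies $\sum_{T\ni x,z}p_T/3\le1$. Every open triple contains one of the $3m$ pairs covered by the family, whence $\sum_Tp_T\le9m$.
\end{proof}

\section{Affine planes and the upper bounds}\label{sec:upper}

\subsection{Proof of Theorem~\ref{th:planes}}

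Label the vertices of $G$ independently and uniformly by points of $\mathbb F_q^2$. If the ends of an edge have different labels, its \emph{type} is the line through them. If they have the same label, its type is a uniformly random line through that point, chosen independently for each such edge. The affine group is transitive on the $q(q+1)$ lines, so each type is uniformly distributed. Edges with no common endpoint have independent types.

Let $G_j$ consist of the edges whose type lies in the $j$-th parallel class, for $1\le j\le q+1$. The $q$ types in $G_j$ form vertex-disjoint subgraphs. Draw each as it appears in an optimal drawing of $G$, and translate the $q$ drawings apart. A crossing survives in $G_j$ only if both edges have the same one of these $q$ types. Therefore
$$\EE\,\Cr(G_j)\le\frac{q}{q^2(q+1)^2}\,\Cr(G)=\frac{\Cr(G)}{q(q+1)^2}.$$
Giving $k_j$ planes to $G_j$ shows that $\Cr_k(G)\le\sum_j\alpha_{k_j}\Cr(G_j)$, and taking expectations proves (ii). Part (i) is the case $k_1=\dots=k_{q+1}=1$.\qed

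\subsection{Proof of the upper bound in Theorem~\ref{th:main}}

We may assume that $k$ is large. Put $x=\sqrt k$ and $h=\lceil\sqrt x\rceil$, and call an integer \emph{good} if it is one more than a prime. By a theorem of Harman~\cite{harman}, the interval $[n,n+n^{1/5}]$ contains a prime for all but $o(X)$ integers $n\le X$. So $[n-h,n]$ contains a good integer for all but $o(x)$ integers $n\in[x/2,3x]$.

The map $n\mapsto n'=\lfloor k/n\rfloor$ is injective on the integers of $[x/2,x]$, with values in $[x-1,2x]$. Hence for some $n\in[x/2,x]$ there are good integers
$$a\in[n-h,n],\qquad b\in[n'-h,n'],\qquad b'\in[n'+6h,n'+7h].$$
Since $0\le k/a-k/n\le5h$, we have $ab\le k\le ab'$. Also $b'-b\le8h$. We can therefore choose $k_1,\dots,k_a\in\{b,b'\}$ whose sum $k'$ lies in $[k-8h,k]$.

Let $m=k'/a$. Both $a$ and $m$ have order $x$, and $(k_j-m)^2=O(x)$. Theorem~\ref{th:planes}(i) gives
$$\alpha_{k_j}\le\frac1{k_j(k_j-1)}=\frac1{m^2}\left(1-\frac{2(k_j-m)}m+O\left(\frac1x\right)\right).$$
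The linear terms cancel in the sum over $j$. Theorem~\ref{th:planes}(ii), with $q=a-1$, now yields
$$\alpha_k\le\frac{1+O(1/x)}{a(a-1)m^2}=\frac{1+O(1/x)}{(k')^2}=\frac{1+O(k^{-1/2})}{k^2}.\qed$$

\section{Extremal multigraphs}\label{sec:extremal}

From now on, multigraphs have multiplicities at most $M=10^7$, and $n$ denotes the number of vertices. The constants $c_i,C_i$ are positive and absolute.

Let $F^{(j)}$ be the graph of pairs that have multiplicity at least $j$ in $F$. Define
$$R(F)=\sum_{j\ge1}r_j\,e(F^{(j)}),\qquad r_1=22,\quad r_2=10,\quad r_3=4,\quad r_4=r_5=\dots=1.$$
Let $g(u)=u^2/(1+u)$. For real $t\ge1$ and a partition $\cS$ of the vertices, put
$$B_t(F,\cS)=t^2\sum_{S\in\cS}\left(e(F^{(3)}[S])-\frac34\binom{|S|}2\right)+\frac{t^3}{100}\sum_{S\in\cS}|S|\,g\!\left(\frac{|S|}t\right).$$
For $\eta\in\{0,1\}$, set
$$\Phi_t^\eta(F,\cS)=t^2R(F)-\Cr(F)+\frac\eta{100}B_t(F,\cS),\qquad
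\rho_\eta=\sup_{L\ge1}\ \limsup_{t\to\infty}\ \sup_{F,\cS}\frac{\Phi_t^\eta(F,\cS)}{t^3n}.$$
The inner supremum runs over multigraphs of maximum degree at most $Lt$ and all partitions of their vertices.

\subsection{First estimates}

We have
\begin{equation}\label{eq:RB}
R(F)\le36\,e(F^{(1)})+M\,e(F^{(4)}),\qquad B_t(F,\cS)\le t^2\sum_{S\in\cS}e(F^{(3)}[S])+t^2n,
\end{equation}
where the second bound uses $g(u)\le u$. With $K=M+37$, it follows that
$$\Phi_t^\eta\le Kt^2e(F^{(1)})+t^2n-\Cr(F).$$
Inequality \eqref{eq:CL} with $\tau^2=Kt^2$ shows that $\rho_\eta$ is finite. With $\tau^2=2Kt^2$, it shows that $\Phi_t^\eta\ge0$ implies
\begin{equation}\label{eq:apriori}
e(F^{(1)})\le C_1tn,\qquad\Cr(F)\le C_1t^3n.
\end{equation}
Under \eqref{eq:apriori}, for every $a>0$,
\begin{equation}\label{eq:spread}
\text{a set $U$ that spans at least $atn$ adjacent pairs has }|U|\ge b(a)\,n,
\end{equation}
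where $b(a)>0$ depends only on $a$. To see this, apply \eqref{eq:CL} to $F[U]$ with $\tau^2=t^2\max(1,2C_1/a)$.

Next, give every edge of $K_p$ multiplicity $M$, where $p=\lfloor t/\sqrt M\rfloor$. This multigraph has $R\ge M\binom p2$ and crossing number at most $M^2\binom p4$. Hence $\rho_0\ge\frac{11}{24}\sqrt M>1000$. Partitions into singletons have $B_t\ge0$, so $\rho_1\ge\rho_0$.

The local improvement that we use is splitting off a path of length two.

\begin{lemma}\label{lem:split}
Let $F$ have maximum degree at most $t^2/2$, and let $j\in\{1,2,3\}$. Suppose that $x,y,z$ are distinct, $xy,yz\in F^{(j+1)}$, and $xz\notin F^{(j)}$. Replacing one edge $xy$ and one edge $yz$ by an edge $xz$ increases $\Phi_t^\eta(F,\cS)$ by at least $t^2$. No degree increases, and the multiplicities stay at most $M$.
\end{lemma}

\begin{proof}
The value of $R$ rises by at least $r_j-2r_{j+1}=2$, and $B_t$ falls by at most $2t^2$. In an optimal drawing, join the two deleted arcs and bypass $y$ along a small circle. This adds at most $\deg(y)\le t^2/2$ crossings. The net gain is at least $(2-\frac1{50}-\frac12)t^2$. The last assertion is immediate.
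\end{proof}

Given $\varepsilon\in(0,1)$ and $L$, call $(F,\cS)$ \emph{extremal for $\Phi_t^\eta$} if two conditions hold. It maximizes $\Phi_t^\eta$ among the finitely many pairs on its vertex set with maximum degree at most $Lt$, and
$$\Phi_t^\eta(F,\cS)\ge(\rho_\eta-\varepsilon)t^3n.$$
For each $\varepsilon$ there is an $L$ for which extremal pairs exist with arbitrarily large $t$. We always choose $\varepsilon$ first, then such an $L$, and then $t$ sufficiently large. Extremal pairs satisfy \eqref{eq:apriori}. By Lemma~\ref{lem:split}, they also satisfy
\begin{equation}\label{eq:closed}
xy,yz\in F^{(j+1)},\ x\ne z\quad\Longrightarrow\quad xz\in F^{(j)}\qquad(j=1,2,3).
\end{equation}

\subsection{Extremal multigraphs contain many cliques}

\begin{lemma}\label{lem:gap}
We have $\rho_1\ge\rho_0+c_1/100$ for some $c_1>0$.
\end{lemma}

\begin{proof}
Let $F$ be extremal for $\Phi_t^0$. By \eqref{eq:RB} and \eqref{eq:CL} with $\tau=6t$,
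$$999t^3n\le\Phi_t^0\le Mt^2e(F^{(4)})+864t^3n.$$
In particular, $e(F^{(4)})\ge tn/M$.

Put $d=\lceil t/(2M)\rceil$. We select disjoint $d$-sets greedily. As long as some vertex has $d$ unselected neighbors in $F^{(4)}$, select $d$ of them as a new set. By \eqref{eq:closed}, each selected set is a clique of $F^{(3)}$.

Let $U$ be the union of these sets. Every vertex has fewer than $t/(2M)$ neighbors in $F^{(4)}$ outside $U$. Hence $U$ spans at least $tn/(2M)$ edges of $F^{(4)}$, and \eqref{eq:spread} gives $|U|\ge b(1/(2M))\,n$. Let $\cS$ consist of the selected sets and singletons. Then
$$B_t(F,\cS)\ge t^2|U|(d-1)/8\ge c_1t^3n,$$
with $c_1$ independent of $\varepsilon$ and $L$. Thus $\rho_1\ge\rho_0-\varepsilon+c_1/100$ for every $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:cliques}
Let $\varepsilon\le c_1/400$, and let $(G,\cS)$ be extremal for $\Phi_t^1$. Then
\begin{enumerate}[{\rm(a)}]
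\item every class of $\cS$ is a clique of $G^{(2)}$;
\item the classes $S$ with $c_2t\le|S|\le C_2t$ cover at least $c_2n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be a class of size $p\ge2$, and let $x\in S$ have $d$ neighbors in $G^{(3)}[S]$. The function $p\mapsto t^3p\,g(p/t)$ has derivative at most $2t^2p$. So moving $x$ to a class of its own increases $B_t$ by at least
$$t^2\left(-d+\tfrac34(p-1)-\tfrac p{50}\right).$$
By maximality, $d\ge\frac34(p-1)-\frac p{50}>\frac{p-1}2$. Any two vertices of $S$ are therefore adjacent in $G^{(3)}$ or have a common neighbor in it. Now use \eqref{eq:closed}.

(b) For large $t$ we have $\Phi_t^0(G,\cS)\le(\rho_0+\varepsilon)t^3n$. Lemma~\ref{lem:gap} then gives $B_t(G,\cS)\ge c_1t^3n/2$. By \eqref{eq:RB}, at least $c_1tn/3$ adjacent pairs lie inside classes. The classes with fewer than $c_1t/3$ vertices contain at most $c_1tn/6$ pairs. So, by \eqref{eq:spread}, the other classes cover at least $b(c_1/6)\,n$ vertices.

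By (a) and \eqref{eq:apriori}, the classes with more than $C_2t$ vertices cover at most $2C_1tn/(C_2t-1)$ vertices. For a large constant $C_2$, this is at most $b(c_1/6)\,n/2$. Take $c_2=\min(c_1/3,\,b(c_1/6)/2)$.
\end{proof}

\section{Proof of Theorem~\ref{th:stab} and the lower bound in Theorem~\ref{th:main}}

\subsection{The inequality $\delta_k\ge1/(20k)$}

Take $k$ partitions of $S$ with defect $\delta$. We may assume $\delta<1/24$. Let $a_i$ be the proportion of points with $u_i(x)<1/2$. Since $(u-1)^2/(1+u)>1/6$ for $0\le u<1/2$, we have $\sum_ia_i\le6k\delta$.

At most $2k$ classes of $\cP_i$ have $u_i\ge1/2$. For $i\ne j$, a proportion at least $1-a_i-a_j$ of the points thus lies in at most $4k^2$ intersections of a class of $\cP_i$ with a class of $\cP_j$. By Cauchy--Schwarz, two random points share a class in both partitions with probability at least $(1-2a_i-2a_j)/(4k^2)$. Summing over ordered pairs $i\ne j$, and using $\lambda(\lambda-1)\le k|\lambda-1|$, we get
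$$k\delta\ge\EE\,\lambda(\lambda-1)\ge\frac{k(k-1)}{4k^2}(1-24\delta)\ge\frac{1-24\delta}8.$$
Hence $\delta\ge1/(8k+24)\ge1/(20k)$.

\subsection{Extracting the partitions}

Fix $k\ge2$ and a small $\varepsilon>0$. Let $(G,\cS)$ be extremal for $\Phi_t^1$, where $t$ is large in terms of $k$, $\varepsilon$ and $L$. Put $s=t/k$. Let $G_1,\dots,G_k$ be spanning submultigraphs that attain $\Cr_k(G)$, and say that the edges of $G_i$ have \emph{color} $i$.

Call an adjacent pair \emph{pure} if all its edges have one color, and \emph{mixed} otherwise. Let $\sigma$ be the sum, over the adjacent pairs, of the number of colors on the pair minus one. There are at most $\sigma$ mixed pairs. Since $r_1>r_2\ge r_3\ge\cdots$, we have
\begin{equation}\label{eq:R}
\sum_iR(G_i)\ge R(G)+\sigma.
\end{equation}

Let $E_i$ be the graph of pure pairs of color $i$ that lie inside a class of $\cS$. By Lemma~\ref{lem:cliques}(a), $E_i\subseteq G_i^{(2)}$. Choose a maximal family of open triples of $E_i$, no two sharing a pair. Let $\nu_i$ count the triples in it whose missing pair has no edge of color $i$, and put $\nu=\sum_i\nu_i$. In each other triple, the missing pair is mixed and carries color $i$. Over all $i$, there are at most $2\sigma$ of these other triples.

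Lemma~\ref{lem:pivot} gives partitions $\cP_i$, each refining $\cS$, such that the total number $D$ of pairs misplaced relative to the graphs $E_i$ is at most $9(\nu+2\sigma)$. Put $Z=D+\sigma$, so that
\begin{equation}\label{eq:Z}
Z\le19(\nu+\sigma).
\end{equation}
On each $S\in\cS$, define $\lambda$ and $u_i$ by \eqref{eq:lu}. A pair inside $S$ belongs to exactly one $E_i$ unless it is mixed. Consequently,
\begin{gather}
\sum_{S\in\cS}\ \sum_{\{x,z\}\in\binom S2}|\lambda(x,z)-1|\le Z,\label{eq:lam}\\
\sum_i\sum_{P\in\cP_i}e(G_i^{(3)}[P])\ge\sum_{S\in\cS}e(G^{(3)}[S])-Z.\label{eq:e3}
\end{gather}

Apply Lemma~\ref{lem:split}, with $j=1$ and with $s$ in place of $t$, to the $\nu_i$ triples counted above. They share no pairs, so the operations can be performed one after another in $G_i$. All degrees stay at most $Lt=kLs\le s^2/2$. The definition of $\rho_1$, used with $kL$ in place of $L$, now gives
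\begin{equation}\label{eq:each}
\Phi_s^1(G_i,\cP_i)+\nu_is^2\le(\rho_1+\varepsilon)s^3n\qquad(1\le i\le k).
\end{equation}

\subsection{Comparing the two scales}

We first compare the terms $B_s(G_i,\cP_i)$ with $B_t(G,\cS)$. For $\theta,u\ge0$, direct calculation gives $0\le g'(\theta)\le1$ and
$$g(\theta u)-g(\theta)-g'(\theta)\theta(u-1)=\frac{\theta^2(u-1)^2}{(1+\theta)^2(1+\theta u)}\ge\frac{\theta^2}{(1+\theta)^3}\cdot\frac{(u-1)^2}{1+u}.$$
For $x\in S\in\cS$, put $\theta_S=|S|/t$. Then $|P_i(x)|/s=\theta_Su_i(x)$, and
$$\sum_i\theta_S(u_i(x)-1)=\frac1s\sum_{z\in S}(\lambda(x,z)-1)\ge-\frac1s\sum_{z\in S\setminus\{x\}}|\lambda(x,z)-1|.$$
Summing over $x$ and using \eqref{eq:lam}, we obtain
\begin{equation}\label{eq:convex}
\sum_i\sum_{P\in\cP_i}|P|\,g\!\left(\frac{|P|}s\right)\ge k\sum_{S\in\cS}|S|\,g(\theta_S)-\frac{2Z}s+Y,
\end{equation}
where
$$Y=\sum_{S\in\cS}\frac{\theta_S^2}{(1+\theta_S)^3}\sum_{x\in S}\sum_i\frac{(u_i(x)-1)^2}{1+u_i(x)}.$$
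Also $\sum_i\sum_{P\in\cP_i}\binom{|P|}2\le\sum_{S\in\cS}\binom{|S|}2+Z$, again by \eqref{eq:lam}. Combine this with \eqref{eq:e3} and \eqref{eq:convex}. Since $ks=t$ and $1+\frac34+\frac2{100}<2$, the result is
\begin{equation}\label{eq:B}
k^2\sum_iB_s(G_i,\cP_i)\ge B_t(G,\cS)-2t^2Z+\frac{t^3Y}{100k}.
\end{equation}

Multiply \eqref{eq:each} by $k^2$ and sum over $i$. By \eqref{eq:R} and \eqref{eq:B},
$$t^2R(G)+\frac{B_t(G,\cS)}{100}+t^2\left(\nu+\sigma-\frac Z{50}\right)+\frac{t^3Y}{10^4k}-k^2\Cr_k(G)\le(\rho_1+\varepsilon)t^3n.$$
By extremality, the first two terms add up to at least $\Cr(G)+(\rho_1-\varepsilon)t^3n$. By \eqref{eq:Z}, we have $\nu+\sigma-Z/50\ge Z/40$. Therefore
\begin{equation}\label{eq:surplus}
k^2\Cr_k(G)-\Cr(G)\ge\frac{t^2Z}{40}+\frac{t^3Y}{10^4k}-2\varepsilon t^3n.
\end{equation}

Consider a class $S$ with $c_2\le\theta_S\le C_2$. Its contribution to the left side of \eqref{eq:lam} is
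$$\tfrac12|S|^2\,\EE|\lambda-1|-\tfrac12(k-1)|S|\ \ge\ \tfrac12c_2t|S|\,\EE|\lambda-1|-k|S|,$$
with expectations taken over $S$. Its contribution to $Y/k$ is at least
$$\frac{c_2^2}{(1+C_2)^3}\,|S|\ \EE\frac{(u_i-1)^2}{1+u_i}.$$
The two expectations add up to the defect of the partitions $\cP_i$ on $S$, which is at least $\delta_k$. All other classes make nonnegative contributions. So Lemma~\ref{lem:cliques}(b) and \eqref{eq:surplus} give, for large $t$,
$$k^2\Cr_k(G)-\Cr(G)\ge(c_3\delta_k-3\varepsilon)t^3n.$$

Finally, Lemma~\ref{lem:transfer} and $\alpha_k\le1$ give $\Cr_k(G)\le\alpha_k\Cr(G)+L^2t^2n$. For large $t$, it follows that
$$(k^2\alpha_k-1)\,\Cr(G)\ge(c_3\delta_k-4\varepsilon)t^3n.$$
The right side is positive when $\varepsilon$ is small, and $\Cr(G)\le C_1t^3n$ by \eqref{eq:apriori}. Letting $\varepsilon\to0$, we conclude that
$$k^2\alpha_k-1\ge\frac{c_3}{C_1}\,\delta_k\ge\frac{c_3}{20C_1k}.$$
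This proves Theorem~\ref{th:stab} and completes the proof of Theorem~\ref{th:main}.\qed

\section{Theorem~\ref{th:rect}: rectilinear drawings}

In the proof of Theorem~\ref{th:planes}, start from a straight-line drawing with $\rcro(G)$ crossings. Adjacent segments do not cross, and deleting edges and translating subdrawings keep all edges straight. Hence $\EE\,\rcro(G_j)\le\rcro(G)/(q(q+1)^2)$, and both parts of Theorem~\ref{th:planes} follow for $\overline\alpha_k$. The rest of Section~\ref{sec:upper} uses only these two parts. The row $k=7$ of Table~\ref{tab} also needs $\overline\alpha_2\le3/8$, which is proved in \cite{pach}. This proves Theorem~\ref{th:rect}.

Lemma~\ref{lem:split} bends an edge, so our lower bound does not carry over. We leave open whether $\overline\alpha_k>1/k^2$.

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar, A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} {\bf 55} (2008), Article 23.

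\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn, E. Szemer\'edi, Crossing-free subgraphs, \emph{Ann. Discrete Math.} {\bf 12} (1982), 9--12.

\bibitem{blocks} J. Asplund, \'E. Czabarka, G. Clark, G. Cochran, A. Hamm, G. Spencer, L. Sz\'ekely, L. Taylor, Z. Wang, Using block designs in crossing number bounds, arXiv:1807.03430.

\bibitem{BHP} R. C. Baker, G. Harman, J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} {\bf 83} (2001), 532--562.

\bibitem{CLT} D. Conlon, S. Luo, M. Tyomkyn, Monochromatic components with many edges, arXiv:2204.11360.

\bibitem{CT} D. Conlon, M. Tyomkyn, Ramsey numbers of trails and circuits, arXiv:2109.02633.

\bibitem{bipII} \'E. Czabarka, O. S\'ykora, L. A. Sz\'ekely, I. Vr\v{t}o, Biplanar crossing numbers II, \emph{Random Structures Algorithms} {\bf 33} (2008), 480--496.

\bibitem{FK} A. Frieze, R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} {\bf 19} (1999), 175--220.

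\bibitem{gyarfas} A. Gy\'arf\'as, Large monochromatic components in edge colorings of graphs: a survey, in \emph{Ramsey Theory}, Birkh\"auser, 2011, 77--96.

\bibitem{harman} G. Harman, Primes in short intervals, \emph{Math. Z.} {\bf 180} (1982), 335--348.

\bibitem{leighton} F. T. Leighton, \emph{Complexity Issues in VLSI}, MIT Press, 1983.

\bibitem{owens} A. Owens, On the biplanar crossing number, \emph{IEEE Trans. Circuit Theory} {\bf 18} (1971), 277--280.

\bibitem{PST} J. Pach, J. Spencer, G. T\'oth, New bounds on crossing numbers, \emph{Discrete Comput. Geom.} {\bf 24} (2000), 623--644.

\bibitem{pach} J. Pach, L. A. Sz\'ekely, Cs. D. T\'oth, G. T\'oth, Note on $k$-planar crossing numbers, \emph{Comput. Geom.} {\bf 68} (2018), 2--6.

\bibitem{kplanar} F. Shahrokhi, O. S\'ykora, L. A. Sz\'ekely, I. Vr\v{t}o, On $k$-planar crossing numbers, \emph{Discrete Appl. Math.} {\bf 155} (2007), 1106--1115.

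\bibitem{SZ} A. Shavali, H. Zarrabi-Zadeh, New bounds on the biplanar and $k$-planar crossing numbers, arXiv:1911.06403.

\bibitem{solepi} O. Sol\'e-Pi, An algorithm for estimating the crossing number of dense graphs, and continuous analogs of the crossing and rectilinear crossing numbers, \emph{Discrete Comput. Geom.} (2025); numbering as in arXiv:2401.00665.

\end{thebibliography}

\end{document}
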